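\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\EE{\mathbb E}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\emp{\mathsf{emp}}
\def\dist{\mathsf{dist}}

\title[The Kamae--Weiss theorem without density assumptions]{The Kamae--Weiss theorem on amenable semigroups without density assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F=(F_n)$ be a F\o lner sequence in a countable cancellative amenable semigroup. Bergelson, Downarowicz and Vandehey proved that a set of positive lower $\F$-density preserves $\F$-normality if and only if it is $\F$-deterministic. We characterize normality preservation for all sets $A$ and all $\F$. The sets $F_n\cap A$ must be almost covered by members of $\F$ of comparable total size, and must have entropy zero when viewed from their own points. Consequently, preservation of simple, orbit- and block-normality always coincide. We also show that a generic point for a marginal of a joining lifts to a generic pair. These results settle the two problems left open by the above authors. On orderable groups, our conditions are necessary for preserving simple normality with respect to any invariant measure of positive entropy. For $\N$ this answers two questions of Abrams and Downarowicz.
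\end{abstract}

\maketitle

\section{Introduction}

This paper is motivated by the question of what the Kamae--Weiss theorem becomes when nothing is assumed about the selecting set or the averaging sequence. In its classical form \cite{W,Ka}, the theorem says that a set $A\subset\N$ of positive lower density selects a normal subsequence from every normal sequence exactly when $A$ is deterministic, that is, when $\one_A$ is quasi-generic only for measures of entropy zero.

Bergelson, Downarowicz and Vandehey \cite{BDV} carried this theory over to a countable cancellative amenable semigroup $G$ with a F\o lner sequence $\F=(F_n)$. They introduced three kinds of normality along a set: simple, orbit- and block-normality. Their main theorem \cite[Theorem 5.1]{BDV} gives a sufficient condition for $A$ to preserve each of them ($\F$-determinism and positive \emph{lower} $\F$-density) and a necessary one ($\F$-determinism and positive \emph{upper} $\F$-density). They showed by examples that neither condition is a characterization, and closed the gap for nested sequences with $|F_{n+1}|/|F_n|\to1$. Whether preservation of simple normality implies the other two kinds was left open.

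Our results are as follows.

\smallskip
$\bullet$ We give a necessary and sufficient condition, valid for every $\F$ and every $A$ (Theorem \ref{main}). It concerns the \emph{traces} $F_n\cap A$ and has two parts. The first, \emph{domination}, is a covering condition which replaces positive density. The second is determinism of the traces, as seen from a random point of the trace. The condition is the same for all three kinds of normality. It cannot be expressed through $\F$-densities and $\F$-determinism of $A$ (Example \ref{ex1}).

$\bullet$ For nested $\F$ the criterion simplifies (Corollary \ref{nested}). In this class, the hypothesis $|F_{n+1}|/|F_n|\to1$ turns out to be exactly what forces normality-preserving sets to have positive lower density (Proposition \ref{sharp}).

$\bullet$ We prove that an $\F$-generic point for a marginal of a joining can be completed to an $\F$-generic pair (Theorem \ref{lift}), which answers \cite[Question 5.17]{BDV}. For the standard F\o lner sequence in $\N$ this is due to Kamae \cite{Ka}, and a quasi-generic pair was obtained in \cite[Theorem 5.16]{BDV}. Downarowicz and Weiss \cite{DW} and Downarowicz \cite{D} also obtain quasi-generic pairs, for actions of $\N_0$, but in the wider class of systems with weak specification.

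$\bullet$ If $G$ is orderable, the criterion holds for every nontrivial measure of completely positive entropy (CPE), and its necessity holds for every measure of positive entropy. Abrams and Downarowicz \cite[Section 1]{AD} asked whether a non-deterministic subset of $\N$ can preserve $\nu$-normality when $\nu$ has positive entropy, and whether it can preserve simple $\nu$-normality when $\nu$ has CPE. Both answers are negative (Corollary \ref{AD}).

\smallskip
The overall plan is that of Kamae and Weiss, as in \cite{BDV}: disjointness gives sufficiency, and a correlated joining realized by actual points gives necessity. The main new steps are a covering argument, a coupling in which two processes are generated in opposite directions, and the lifting theorem.

\section{Preliminaries}

\subsection{F\o lner sequences and tilings}
Throughout, $G$ is a countably infinite cancellative amenable semigroup with a unit $e$ (adjoined if necessary, as in \cite{BDV}). We fix a F\o lner sequence $\F=(F_n)$, so that $|gF_n\triangle F_n|=o(|F_n|)$ for each $g\in G$. Note that $|F_n|\to\infty$. A set $Z$ is \emph{$\F$-null} if $|Z\cap F_n|=o(|F_n|)$. The following observation will be used repeatedly. If $a_j=o(|F_j|)$ and $J_n\subset\N$ are finite sets, then
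\begin{equation}\label{aver}
s_n:=\sum_{j\in J_n}|F_j|\to\infty\quad\Longrightarrow\quad\sum_{j\in J_n}a_j=o(s_n).
\end{equation}

We need one fact about tilings. It rests on the tilings of \cite{DHZ}.

\begin{thm}[{\cite[Theorem 5.1]{BDM}, in the form of \cite[Theorem 5.8]{BDV}}]\label{til}
If $G$ is a group, there is a partition $\Theta$ of $G$ into finite sets (tiles) such that the tiles, listed in any order, form a F\o lner sequence, and $|F_n^\Theta\setminus F_n|=o(|F_n|)$. Here $F^\Theta$ denotes the union of the tiles which meet $F$.
\end{thm}

\subsection{Generic points}
Let $\Lambda$ be a finite or countable alphabet. The shift on $\Lambda^G$ is given by $g(x)(h)=x(hg)$. The cylinder of a block $B\in\Lambda^K$, where $K\subset G$ is finite, is denoted by $[B]$, and $[a]=\{x:x(e)=a\}$. For a nonempty finite $F\subset G$ put
$$
\emp_F(x)=\frac1{|F|}\sum_{g\in F}\delta_{g(x)}.
$$
Convergence of probability measures means convergence on cylinders. It is metrized by $\dist(\rho,\rho')=\sum_i2^{-i}|\rho(U_i)-\rho'(U_i)|$, where $(U_i)$ lists all cylinders. When $\Lambda$ is infinite, accumulation points are taken after compactifying $\Lambda$ by one point.

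A point $x$ is \emph{$\F$-generic} for $\nu$ if $\emp_{F_n}(x)\to\nu$. Changing $x$ on an $\F$-null set does not affect this. If $(E_n)$ is a F\o lner sequence and $(x_n)$ is any sequence of points, then all accumulation points of $\emp_{E_n}(x_n)$ are invariant, and they depend only on the blocks $x_n|_{E_n}$. By \eqref{aver}, a point generic along the sequence of tiles of Theorem \ref{til} (a \emph{$\Theta$-generic} point) is $\F$-generic for the same measure.

\subsection{Entropy}
Logarithms are to base $2$. For a probability measure $\rho$ on $\{0,1\}^G$, not necessarily invariant, let $H(\rho,K)$ be the Shannon entropy of the block $x|_K$, and let
$$
h(\rho)=\limsup_{m\to\infty}\frac{H(\rho,F_m)}{|F_m|}.
$$
The standard bounds for the entropy of a mixture give
\begin{equation}\label{mix}
(1-t)h(\rho_1)\le h\bigl((1-t)\rho_1+t\rho_2\bigr)\le h(\rho_1)+t.
\end{equation}
For invariant $\mu$, $h(\mu)$ is the Kolmogorov--Sinai entropy, and it equals $\inf_KH(\mu,K)/|K|$ (see \cite{DFR}). On invariant measures on $\{0,1\}^G$ the function $h$ is affine and upper semicontinuous. Hence, for every probability distribution $P$ on these measures,
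\begin{equation}\label{harm}
h\Bigl(\int\omega\,dP(\omega)\Bigr)=\int h(\omega)\,dP(\omega).
\end{equation}
A set $A\subset G$ is \emph{$\F$-deterministic} if all accumulation points of $\emp_{F_n}(\one_A)$ have entropy zero.

An invariant measure has \emph{CPE} if every nontrivial finite partition has positive dynamical entropy. Such measures are ergodic, and Bernoulli (i.i.d.) measures are among them. For actions of countable amenable groups, the only joining of a CPE measure with a measure of entropy zero is the product \cite{GTW}.

\subsection{Normality preservation}
Let $\nu$ be an invariant measure on $\Lambda^G$. We call the points $\F$-generic for $\nu$ \emph{$\nu$-normal}, or just \emph{normal} when $\nu$ is the uniform Bernoulli measure on a finite alphabet with at least two symbols.

Let $A\subset G$ satisfy $|F_n\cap A|\to\infty$, and write $A_K=\{g\in A:Kg\subset A\}$. Following \cite{BDV}, we say that $A$ \emph{preserves}
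\begin{itemize}
\item \emph{simple $\nu$-normality}, if $\emp_{F_n\cap A}(y)([a])\to\nu([a])$ for all $a\in\Lambda$;
\item \emph{orbit-$\nu$-normality}, if $\emp_{F_n\cap A}(y)\to\nu$;
\item \emph{block-$\nu$-normality}, if $\emp_{F_n\cap A_K}(y)([B])\to\nu([B])$ for all $B\in\Lambda^K$ and all finite $K$ with $\liminf_n|F_n\cap A_K|/|F_n\cap A|>0$.
\end{itemize}
In each case the convergence is required for every $\nu$-normal $y$.

\subsection{From semigroups to groups}\label{red}
By \cite[Theorem 2.12]{BDM}, $G$ embeds in a countable amenable group $\bar G$ in which $\F$ remains a F\o lner sequence. An invariant measure on $\Lambda^G$ has a unique invariant extension to $\Lambda^{\bar G}$, of the same entropy. A point of $\Lambda^{\bar G}$ is $\F$-generic for the extension if and only if its restriction is $\F$-generic for the original measure (see the proofs of Theorems 5.16 and 6.11 in \cite{BDV}). The term CPE will refer to the extension.

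We call $G$ \emph{orderable} if $\bar G$ has a linear order invariant under right multiplication. Examples are $\N_0^d$, $\Z^d$, $(\N,\times)$ and the torsion-free nilpotent groups.

For subsets of $G$, preservation of simple normality, $\F$-determinism and the two notions of Definition \ref{def} below mean the same in $G$ as in $\bar G$. Preservation of orbit- or block-normality in $\bar G$ implies the same in $G$, which in turn implies preservation of simple normality. \emph{We may and will therefore assume in the proofs that $G$ is a group.}

\section{Domination and determinism}

In this section $\A=(A_n)$ is any sequence of finite subsets of $G$ with $|A_n|\to\infty$. The main example is the sequence of traces $A_n=F_n\cap A$.

\begin{defn}\label{def}
{\rm(i)} $\A$ is \emph{dominated} (by $\F$) if for every $\eps>0$ there is a constant $C$ such that, for all large $n$, some finite set $J_n\subset\N$ satisfies
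$$
\Bigl|A_n\setminus\bigcup_{j\in J_n}F_j\Bigr|\le\eps|A_n|\qquad\text{and}\qquad\sum_{j\in J_n}|F_j|\le C|A_n|.
$$
{\rm(ii)} $\A$ is \emph{deterministic} if $h(\rho)=0$ for every accumulation point $\rho$ of the measures $\emp_{A_n}(\one_{A_n})$.
\end{defn}

A counting form of (ii) is given in Section \ref{compl}. For $\eps\le\frac12$, the sequence of sets $E_n=\bigcup_{j\in J_n}F_j$ in (i) will be called an \emph{$\eps$-envelope} of $\A$. With $s_n=\sum_{j\in J_n}|F_j|$ we have
\begin{equation}\label{size}
\tfrac12|A_n|\le|A_n\cap E_n|\le|E_n|\le s_n\le C|A_n|.
\end{equation}

\begin{lem}\label{null}
$\A$ is dominated if and only if $|Z\cap A_n|=o(|A_n|)$ for every $\F$-null set $Z$.
\end{lem}

\begin{proof}
If $\A$ is dominated and $Z$ is $\F$-null then, by \eqref{aver} and \eqref{size},
$$
|Z\cap A_n|\le\eps|A_n|+\sum_{j\in J_n}|Z\cap F_j|=\eps|A_n|+o(|A_n|).
$$
Conversely, suppose that domination fails for some $\eps$. For each $k$ choose $n_k>k$ such that $A_{n_k}$ has no covering as in Definition \ref{def}(i) with $C=2^k$. Start with the set $A_{n_k}$. As long as the current set contains more than $2^{-k}|F_j|$ points of some $F_j$, delete these points. This ends with a finite set $Z_k$ such that $|Z_k\cap F_j|\le2^{-k}|F_j|$ for all $j$. The sets $F_j$ used along the way have total cardinality at most $2^k|A_{n_k}|$, so $|Z_k|>\eps|A_{n_k}|$.

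Let $Z=\bigcup_kZ_k$. Since $Z_1,\dots,Z_l$ are finite, $\limsup_j|Z\cap F_j|/|F_j|\le2^{-l}$ for every $l$. Thus $Z$ is $\F$-null, while $|Z\cap A_{n_k}|>\eps|A_{n_k}|$ for all $k$.
\end{proof}

Let $\mu_{[1]}$ denote the measure $\mu$ conditioned on the cylinder $[1]$.

\begin{lem}\label{palm}
If $\mu$ is an invariant measure on $\{0,1\}^G$ with $\mu([1])>0$, then $h(\mu_{[1]})=0$ if and only if $h(\mu)=0$.
\end{lem}

\begin{proof}
The ``if'' part follows from \eqref{mix}. Let $\omega$ be ergodic with $h(\omega)>0$, so that $\omega([1])>0$. By the Shannon--McMillan theorem \cite{Ki}, the functions $-|F_m|^{-1}\log\omega([x|_{F_m}])$ converge to $h(\omega)$ in $L^1(\omega)$. Since $\omega_{[1]}\le\omega/\omega([1])$, it follows that
$\liminf_mH(\omega_{[1]},F_m)/|F_m|\ge h(\omega)$.
Now let $\mu=\int\omega\,dP(\omega)$ be the ergodic decomposition. Concavity of the Shannon entropy and Fatou's lemma give
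$$
h(\mu_{[1]})\ge\frac1{\mu([1])}\int\omega([1])\,h(\omega)\,dP(\omega).
$$
By \eqref{harm}, the right hand side is positive when $h(\mu)>0$.
\end{proof}

\begin{lem}\label{env}
Let $\E=(E_n)$ be an $\eps$-envelope of $\A$.
\begin{enumerate}
\item[(a)] $\E$ is a F\o lner sequence.
\item[(b)] A point $\F$-generic for an ergodic measure is $\E$-generic for it. An $\F$-deterministic set is $\E$-deterministic.
\item[(c)] If $\emp_{A_n}(\one_{A_n})\to\rho$ and $\emp_{E_n}(\one_{A_n})\to\mu$ along some subsequence, then $\mu$ is invariant and
$$
h(\rho)=0\ \Longrightarrow\ h(\mu)=0\ \Longrightarrow\ h(\rho)\le\eps.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{aver} and \eqref{size}, $|gE_n\setminus E_n|\le\sum_{j\in J_n}|gF_j\setminus F_j|=o(|E_n|)$.

(b) For any point $y$, \eqref{size} gives
$$
\emp_{E_n}(y)\le2C\sum_{j\in J_n}\frac{|F_j|}{s_n}\,\emp_{F_j}(y).
$$
Let $V$ be the compact set of accumulation points of $\emp_{F_j}(y)$. The weight of each fixed index $j$ in the above sum tends to zero. So every accumulation point $\omega$ of $\emp_{E_n}(y)$ satisfies $\omega\le2C\omega'$, where $\omega'$ is the barycenter of a distribution on $V$. If $V=\{\nu\}$ with $\nu$ ergodic, then $\omega=\nu$, because $\omega$ is invariant. If $y$ is the indicator function of an $\F$-deterministic set, then $h(\omega')=0$ by \eqref{harm}, and $h(\omega)=0$ by \eqref{mix}.

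(c) Invariance follows from (a), and $\mu([1])\ge\frac1{2C}$ by \eqref{size}. Conditioning $\emp_{E_n}(\one_{A_n})$ on $[1]$ gives $\emp_{A_n\cap E_n}(\one_{A_n})$. Hence $\rho=(1-t)\mu_{[1]}+t\rho'$ for some $t\le\eps$ and some probability measure $\rho'$. Apply \eqref{mix} and Lemma \ref{palm}.
\end{proof}

\begin{prop}\label{traces}
Let $A_n=F_n\cap A$, where $|A_n|\to\infty$.
\begin{enumerate}
\item[(a)] If $\A$ is deterministic, then $A$ is $\F$-deterministic.
\item[(b)] The converse holds if $A$ has positive lower $\F$-density (in which case $\A$ is dominated), and also if $\F$ is nested and $\A$ is dominated.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose that $\emp_{F_n}(\one_A)\to\mu$ along a subsequence. If $\mu([1])=0$, then $\mu$ is a point mass. Otherwise $\emp_{A_n}(\one_{A_n})\to\mu_{[1]}$ along that subsequence, since $\one_{A_n}=\one_A$ on $F_n$, and Lemma \ref{palm} applies.

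(b) In both cases there is, for each $\eps$, an $\eps$-envelope of the form $E_n=F_{j(n)}\subset F_n$. In the first case take $j(n)=n$. In the second take $j(n)=\min\{n,\max J_n\}$. Since $j(n)\to\infty$ and $\one_{A_n}=\one_A$ on $E_n$, every measure $\mu$ in Lemma \ref{env}(c) is an accumulation point of $\emp_{F_j}(\one_A)$. So $h(\mu)=0$, and $h(\rho)\le\eps$ for every $\eps$.
\end{proof}

\section{Main result: normality preservation = domination + determinism}

Consider the following hypothesis on an invariant measure $\nu$ on $\Lambda^G$:
\begin{equation}\label{H}\tag{H}
\text{$\nu$ has positive entropy, and either $\nu$ is Bernoulli or $G$ is orderable.}
\end{equation}

\begin{thm}\label{main}
Let $\F$ be any F\o lner sequence in a countable cancellative amenable semigroup $G$, and let $A\subset G$ satisfy $|F_n\cap A|\to\infty$. Let $\nu$ be the uniform Bernoulli measure or, more generally, any CPE measure satisfying \eqref{H}. The following conditions are equivalent:
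\begin{enumerate}
\item the sequence $(F_n\cap A)$ is dominated and deterministic,
\item $A$ preserves orbit-$\nu$-normality,
\item $A$ preserves block-$\nu$-normality,
\item $A$ preserves simple $\nu$-normality.
\end{enumerate}
\end{thm}

By Proposition \ref{traces}, for sets of positive lower $\F$-density condition (1) is just $\F$-determinism, so the criterion of \cite{BDV} is recovered. Each half of the theorem holds in greater generality, and for arbitrary sequences of finite sets.

\begin{thm}\label{gen}
Let $\A=(A_n)$ be a sequence of finite subsets of $G$ with $|A_n|\to\infty$.
\begin{enumerate}
\item[(a)] Suppose that $\A$ is dominated and deterministic and that $\nu$ has CPE. For every $\nu$-normal $y$, every $\F$-deterministic set $W$ and every block $B$,
$$
\sum_{g\in A_n\cap W}\bigl(\one_{[B]}(g(y))-\nu([B])\bigr)=o(|A_n|).
$$
\item[(b)] Suppose that $\nu$ satisfies \eqref{H}; it need not be ergodic. If $\emp_{A_n}(y)([a])\to\nu([a])$ for every $\nu$-normal $y$ and every $a\in\Lambda$, then $\A$ is dominated and deterministic.
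\end{enumerate}
\end{thm}

Before the proofs, we record two consequences. The first follows from Theorem \ref{main}, Proposition \ref{traces} and the choice of $j(n)$ in the proof of the latter.

\begin{cor}\label{nested}
If $\F$ is nested, conditions (1)--(4) hold if and only if $A$ is $\F$-deterministic and for every $\eps>0$ there is $C$ such that, for all large $n$, some $j\le n$ satisfies
$$
|F_j\cap A|\ge(1-\eps)|F_n\cap A|\qquad\text{and}\qquad|F_j|\le C|F_n\cap A|.
$$
\end{cor}

The second answers the questions from \cite{AD}. Genericity refers here to the standard F\o lner sequence in $\N$.

\begin{cor}\label{AD}
Let $\nu$ be a shift-invariant measure of positive entropy on $\Lambda^\N$, and let $A=\{a_1<a_2<\cdots\}\subset\N$ be non-deterministic. Then there is a point $y$, generic for $\nu$, such that some symbol $a$ fails to have frequency $\nu([a])$ in the sequence $(y(a_k))_{k\in\N}$. In particular, this sequence is not generic for $\nu$.
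\end{cor}

\begin{proof}
The group $\Z$ is orderable. Combine Theorem \ref{gen}(b) with Proposition \ref{traces}(a).
\end{proof}

The next two subsections prepare the proof of Theorem \ref{gen}(b). The proofs of both theorems are completed in subsection \ref{proofs}.

\subsection{Correlated joinings}
Coupling processes through common uniform random variables is a classical device, going back in this context to Furstenberg \cite{Fu}. For Bernoulli $\nu$, versions of the next lemma appear in \cite[Lemma 3.1]{Ka}, \cite[Theorem 5.5]{BDV} and \cite[Lemma 6.4]{KKLR}. To handle general $\nu$ we generate the two processes in opposite directions, which makes their conditional probabilities at a given site independent.

\begin{lem}\label{join}
Let $\nu$ satisfy \eqref{H}. There exist $a\in\Lambda$ and $\kappa>0$ such that every invariant measure $\mu$ on $\{0,1\}^G$ has a joining $\xi$ with $\nu$ for which
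$$
\xi([1]\times[a])\ge\mu([1])\nu([a])+\kappa\,h(\mu)^2.
$$
\end{lem}

\begin{proof}
Let $\nu_a$ be the law of the binary process $(\one_{\{y(g)=a\}})_{g\in G}$ under $\nu$. These factors together generate the system, so $\beta:=h(\nu_a)>0$ for some $a$. Write $H(g|L)$ for the conditional entropy, under $\nu_a$, of the symbol at $g$ given the symbols on $L$. We claim that there is a linear order on $G$ such that
\begin{equation}\label{fut}
H(g|L)\ge\beta\quad\text{for all $g\in G$ and all finite }L\subset\{g':g'>g\}.
\end{equation}
If $\nu$ is Bernoulli, any order will do. Otherwise take a right-invariant order. By invariance it suffices to consider $g=e$. For all but $o(|F_m|)$ elements $g\in F_m$, the set $Lg$ consists of elements of $F_m$ larger than $g$. The chain rule, applied in decreasing order, then gives $H(\nu_a,F_m)\le|F_m|H(e|L)+o(|F_m|)$. This proves \eqref{fut}.

Fix $F=F_m$ and independent random variables $(U_g)_{g\in F}$, uniform on $[0,1]$. Going through $F$ in \emph{increasing} order, put $\mathsf x_g=\one_{\{U_g\le p_g\}}$. Here $p_g$ is the conditional $\mu$-probability of the symbol $1$ at $g$, given the symbols $\mathsf x_{g'}$ with $g'\in F$, $g'<g$. Going through $F$ in \emph{decreasing} order, put $\mathsf y_g=\one_{\{U_g\le q_g\}}$. Here $q_g$ is the conditional $\nu_a$-probability of $1$ at $g$, given the symbols $\mathsf y_{g'}$ with $g'\in F$, $g'>g$. The laws of the blocks $\mathsf x$ and $\mathsf y$ are the marginals of $\mu$ and $\nu_a$ on $F$.

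The variable $p_g$ depends only on $(U_{g'})_{g'<g}$, and $q_g$ only on $(U_{g'})_{g'>g}$. Thus $p_g$, $q_g$ and $U_g$ are independent. Since $\min\{p,q\}-pq\ge p(1-p)q(1-q)$ on $[0,1]^2$, we get
\begin{align*}
\EE(\mathsf x_g\mathsf y_g)-\mu([1])\nu([a])&=\EE\bigl(\min\{p_g,q_g\}-p_gq_g\bigr)\\
&\ge\EE\bigl(p_g(1-p_g)\bigr)\,\EE\bigl(q_g(1-q_g)\bigr).
\end{align*}
The binary entropy function satisfies $\mathsf H(p)\le2\sqrt{p(1-p)}$. By \eqref{fut} we have $\EE\,\mathsf H(q_g)\ge\beta$, and by the chain rule $\sum_{g\in F}\EE\,\mathsf H(p_g)=H(\mu,F)\ge|F|h(\mu)$. Jensen's inequality now yields
$$
\frac1{|F|}\sum_{g\in F}\EE(\mathsf x_g\mathsf y_g)\ge\mu([1])\nu([a])+\frac{\beta^2}{16}\,h(\mu)^2.
$$
Extend the law of $(\mathsf x,\mathsf y)$ to a coupling $\zeta_m$ of $\mu$ and $\nu$, by drawing the two points from their conditional distributions given these blocks. Any accumulation point $\xi$ of $|F_m|^{-1}\sum_{g\in F_m}g(\zeta_m)$ is the required joining, with $\kappa=\beta^2/16$.
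\end{proof}

\subsection{Generic points for joinings}
In this subsection $X=\Lambda_1^G$ with $\Lambda_1$ finite, $Y=\Lambda^G$, and $\xi$ is an invariant measure on $X\times Y$ whose marginal on $X$ is $\mu$. No ergodicity is assumed.

\begin{thm}\label{lift}
For every F\o lner sequence $\F$ and every $x\in X$ which is $\F$-generic for $\mu$, there is $y\in Y$ such that $(x,y)$ is $\F$-generic for $\xi$.
\end{thm}

Let $(\xi_x)_{x\in X}$ be the disintegration of $\xi$ over $\mu$, so that $g(\xi_x)=\xi_{g(x)}$ almost everywhere. Let $f_1,f_2,\dots$ list the indicator functions of all cylinders in $X\times Y$, and put $\bar f_i(x)=\int f_i(x,y)\,d\xi_x(y)$. The next lemma uses the familiar random partition of $G$ by smallest labels.

\begin{lem}\label{local}
For every $k\in\N$ and $\eta>0$ there are a number $M$ and continuous functions $\phi_1,\dots,\phi_k$ on $X$, with $\|\phi_i-\bar f_i\|_{L^1(\mu)}\le2\eta$, having the following property. For every $x\in X$ and every finite $T\subset G$ with $|T|\ge M$ there is $y\in Y$ such that
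$$
\Bigl|\sum_{g\in T}\bigl(f_i(g(x),g(y))-\phi_i(g(x))\bigr)\Bigr|\le\eta|T|,\qquad i\le k.
$$
\end{lem}

\begin{proof}
Let $f_1,\dots,f_k$ depend only on the coordinates in a finite set $K$. By amenability there is a nonempty finite set $S$ with
\begin{equation}\label{S}
\Bigl|\bigcap_{g\in K}S^{-1}g\Bigr|\ge(1-\eta)\Bigl|\bigcup_{g\in K}S^{-1}g\Bigr|.
\end{equation}
Let $\xi_x^S$ be the marginal of $\xi_x$ on $\Lambda^S$. By martingale convergence, there are probability vectors $\pi_x$ on $\Lambda^S$, depending on finitely many coordinates of $x$, such that $\int\|\pi_x-\xi_x^S\|_1\,d\mu(x)\le\eta$.

Given $x$, choose for each $c\in G$ a label $U_c$, uniform on $[0,1]$, and a block $B_c\in\Lambda^S$ with law $\pi_{c(x)}$, all independently. Let $c(g)$ be the element of $S^{-1}g$ with the smallest label. Define a random point $\mathsf y\in Y$ by
$$
\mathsf y(g)=B_{c(g)}\bigl(g\,c(g)^{-1}\bigr).
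$$
The function $\phi_i(x)=\EE f_i(x,\mathsf y)$ depends on finitely many coordinates of $x$. If $\mathsf y$ is built from $x$, then $g(\mathsf y)$ has the law of the random point built from $g(x)$. Hence $\EE f_i(g(x),g(\mathsf y))=\phi_i(g(x))$.

By \eqref{S}, with probability at least $1-\eta$ the elements $c(g)$, $g\in K$, have a common value $c$. Condition on labels for which this is so. Then $\mathsf y(g)=B_c(gc^{-1})$ for $g\in K$. If $B_c$ had the law $\xi^S_{c(x)}$, then, by the equivariance of the disintegration, $\mathsf y|_K$ would have the marginal law of $\xi_x$ on $K$. Therefore, for almost every $x$,
$$
|\phi_i(x)-\bar f_i(x)|\le\eta+\sum_cw_c\,\|\pi_{c(x)}-\xi^S_{c(x)}\|_1,
$$
where $w_c$ is the probability that the common value exists and equals $c$. The numbers $w_c$ do not depend on $x$, and $\mu$ is invariant, so $\|\phi_i-\bar f_i\|_{L^1(\mu)}\le2\eta$.

Finally, $f_i(g(x),g(\mathsf y))$ depends only on the pairs $(U_c,B_c)$ with $c\in S^{-1}Kg$. So the variance of its sum over $g\in T$ is at most $|S^{-1}K|^2|T|$. If $|T|>k|S^{-1}K|^2/\eta^2$, Chebyshev's inequality shows that some realization of $\mathsf y$ satisfies all $k$ required inequalities.
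\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Take $\Theta$ from Theorem \ref{til}. Replacing $F_n$ by $F_n^\Theta$ does not change the generic points, so we may assume that each $F_n$ is a union of tiles. Apply Lemma \ref{local} with $k$ and $\eta=2^{-k-1}$, obtaining functions $\phi_{k,i}$ ($i\le k$) and numbers $M_k$, which we take strictly increasing. For $i<k$ the continuous function $\psi_{k,i}=|\phi_{k,i}-\phi_{k-1,i}|$ has integral at most $3\cdot2^{-k}$. Since $x$ is generic, there are $N_1<N_2<\cdots$ such that
\begin{equation}\label{psi}
\frac1{|F_n|}\sum_{g\in F_n}\psi_{k,i}(g(x))\le2^{2-k}\qquad\text{for }n\ge N_k,\ i<k.
\end{equation}

For a tile $\theta$, let $k(\theta)$ be the largest $k$ such that $|\theta|\ge M_k$ and $\theta$ is disjoint from all $F_n$ with $n<N_k$. For each $k$ these conditions exclude only finitely many tiles, so $k(\theta)\to\infty$. On $\theta$, let $y$ coincide with the point provided by Lemma \ref{local} for $k=k(\theta)$ and $T=\theta$. On the finitely many tiles where $k(\theta)$ is undefined, choose $y$ arbitrarily. As the tiles form a F\o lner sequence, for each fixed $i$ we have
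\begin{equation}\label{tile}
\sum_{g\in\theta}f_i(g(x),g(y))=\sum_{g\in\theta}\phi_{k(\theta),i}(g(x))+o(|\theta|).
\end{equation}

Fix $l\ge i$. For all but finitely many tiles, $k(\theta)\ge l$ and
$$
|\phi_{k(\theta),i}-\phi_{l,i}|\le\sum_{l<k\le k(\theta)}\psi_{k,i}.
$$
If $\theta\subset F_n$, then every $k$ in this sum satisfies $n\ge N_k$. Summing \eqref{tile} over the tiles of $F_n$, and using \eqref{aver} and \eqref{psi}, we obtain
$$
\frac1{|F_n|}\Bigl|\sum_{g\in F_n}\bigl(f_i(g(x),g(y))-\phi_{l,i}(g(x))\bigr)\Bigr|\le\sum_{k>l}2^{2-k}+o(1)=2^{2-l}+o(1).
$$
The averages of $\phi_{l,i}(g(x))$ over $F_n$ tend to $\int\phi_{l,i}\,d\mu$, which is within $2^{-l}$ of $\int f_i\,d\xi$. Letting $l\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of the main result}\label{proofs}

\begin{proof}[Proof of Theorem \ref{gen}(a)]
Let $(E_n)$ be an $\eps$-envelope of $\A$, and let $\xi$ be an accumulation point of $\emp_{E_n}(\one_{A_n},\one_W,y)$. By Lemma \ref{env}, $\xi$ is invariant, its first two marginals have entropy zero, and its third marginal is $\nu$. The joint marginal $\xi'$ of the first two coordinates then has entropy zero, so $\xi=\xi'\times\nu$ by disjointness. As this holds for every accumulation point,
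$$
\sum_{g\in E_n\cap A_n\cap W}\bigl(\one_{[B]}(g(y))-\nu([B])\bigr)=o(|E_n|)=o(|A_n|).
$$
The terms with $g\in A_n\setminus E_n$ contribute at most $\eps|A_n|$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}(b)]
Take $a$ and $\kappa$ from Lemma \ref{join}, and $\Theta$ from Theorem \ref{til}. Theorem \ref{lift}, with a one-letter alphabet $\Lambda_1$, provides a point $z$ which is $\Theta$-generic for $\nu$. By assumption, any two $\nu$-normal points $y^+,y^-$ satisfy
\begin{equation}\label{two}
\sum_{g\in A_n}\bigl(\one_{\{y^+(g)=a\}}-\one_{\{y^-(g)=a\}}\bigr)=o(|A_n|).
\end{equation}

Let $Z$ be $\F$-null. Let $y^+$ and $y^-$ equal $z$ off $Z$. On $Z$, let $y^+$ equal $a$ and let $y^-$ equal another symbol. Then \eqref{two} says that $|Z\cap A_n|=o(|A_n|)$. By Lemma \ref{null}, $\A$ is dominated.

Suppose now that $\emp_{A_n}(\one_{A_n})\to\rho$ along a subsequence, where $h(\rho)>0$. We will construct two $\nu$-normal points violating \eqref{two}.

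\smallskip
\emph{Step 1: separating the envelopes.} Take an $\eps$-envelope $(E_n)$ with $\eps<h(\rho)$. By Lemma \ref{env}(c), along a further subsequence $(n_k)$ we have $\emp_{E_{n_k}}(\one_{A_{n_k}})\to\mu$ with $h(\mu)>0$. We choose $(n_k)$ so sparse that the sets
$$
R_k=\bigcup_{j<k}(E_{n_j}\cup A_{n_j})^\Theta
$$
satisfy $|R_k|=o(|A_{n_k}|)$. The sets $D_k=E_{n_k}^\Theta\setminus R_k$ are pairwise disjoint unions of tiles. By \eqref{aver} and \eqref{size}, $|E_n^\Theta\setminus E_n|=o(|E_n|)$, and so $|D_k\triangle E_{n_k}|=o(|E_{n_k}|)$. Define $x\in\{0,1\}^G$ to be $\one_{A_{n_k}}$ on each $D_k$, and $0$ elsewhere. Then $\emp_{D_k}(x)\to\mu$.

\smallskip
\emph{Step 2: finding many tiles of large entropy.} Consider the distributions
$$
P_k=\sum_{\theta\subset D_k}\frac{|\theta|}{|D_k|}\,\delta_{\emp_\theta(x)}
$$
on the space of probability measures on $\{0,1\}^G$. From now on we restrict $k$ to a subsequence along which $P_k$ converges to some $P$. The tiles form a F\o lner sequence and the $D_k$ are disjoint, so $P$ is carried by invariant measures. Its barycenter is $\mu$. By \eqref{harm} there is $\gamma>0$ such that the set $Q$ of invariant measures of entropy at least $\gamma$ satisfies $P(Q)>0$. By upper semicontinuity, $Q$ is compact.

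For every open set $O\supset Q$ we have $\liminf_kP_k(O)\ge P(Q)$. Hence we can choose $\eta_k\to0$ so slowly that, for large $k$, the tiles $\theta\subset D_k$ with $\dist(\emp_\theta(x),Q)<\eta_k$ cover at least $\frac12P(Q)|D_k|$ points. We call these tiles \emph{active}.

\smallskip
\emph{Step 3: introducing a bias on the active tiles.} For an active tile $\theta$ and $y,y'\in\Lambda^G$ put
\begin{align*}
\Delta_\theta(y,y')&=\frac1{|\theta|}\sum_{g\in\theta}x(g)\bigl(\one_{\{y(g)=a\}}-\one_{\{y'(g)=a\}}\bigr),\\
r(\theta)&=\inf_{y,y'}\max\bigl\{\dist(\emp_\theta(y),\nu),\ \dist(\emp_\theta(y'),\nu),\ \kappa\gamma^2-\Delta_\theta(y,y')\bigr\}.
\end{align*}
We claim that $r(\theta)\to0$ along the active tiles. Any infinite sequence of distinct active tiles has a subsequence along which $\emp_\theta(x)$ converges to some $\omega\in Q$. This subsequence is a F\o lner sequence, along which $x$ is generic for $\omega$. Apply Theorem \ref{lift} to it twice: with the joining of $\omega$ and $\nu$ from Lemma \ref{join}, and with $\omega\times\nu$. The resulting points $y$ and $y'$ are both generic for $\nu$ along the subsequence, and $\lim\Delta_\theta(y,y')\ge\kappa\gamma^2$. So $r(\theta)\to0$ along the subsequence, which proves the claim.

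On each active tile $\theta$, let $(y^+,y^-)$ coincide with a pair attaining $r(\theta)$ up to $1/|\theta|$. On all other tiles put $y^+=y^-=z$. Both points are $\Theta$-generic for $\nu$, hence $\nu$-normal.

They differ only on $\bigcup_jD_j$. The set $A_{n_k}$ is disjoint from $D_j$ for $j>k$, while $D_j\subset R_k$ for $j<k$. Thus the left hand side of \eqref{two}, for $n=n_k$, equals
$$
\sum_{\substack{\theta\subset D_k\\\theta\text{ active}}}|\theta|\,\Delta_\theta(y^+,y^-)+o(|A_{n_k}|)\ \ge\ \Bigl(\tfrac14\kappa\gamma^2P(Q)-o(1)\Bigr)|A_{n_k}|.
$$
Here we used $|D_k|\ge(\frac12-o(1))|A_{n_k}|$. This contradicts \eqref{two}, so $\A$ is deterministic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $A_n=F_n\cap A$. The implications (2)$\implies$(4) and (3)$\implies$(4) follow by taking blocks with domain $\{e\}$. The implication (4)$\implies$(1) is Theorem \ref{gen}(b), and (1)$\implies$(2) is Theorem \ref{gen}(a) with $W=G$.

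It remains to prove (1)$\implies$(3). By Proposition \ref{traces}(a), $A$ is $\F$-deterministic. So is $A_K$, since $\one_{A_K}$ is the image of $\one_A$ under a continuous shift-commuting map. Apply Theorem \ref{gen}(a) with $W=A_K$, and divide by $|A_n\cap A_K|=|F_n\cap A_K|$. For the sets $K$ in the definition of block-normality, this number is eventually at least a positive constant times $|A_n|$.
\end{proof}

\section{Determinism = subexponential complexity}\label{compl}

The following counterpart of \cite[Theorem 6.11]{BDV} turns condition (1) of Theorem \ref{main} into a purely combinatorial one.

\begin{prop}
A dominated sequence $\A$ is deterministic if and only if the following holds for every $\eps>0$ and all large $m$. For all sufficiently large $n$ there is $A_n'\subset A_n$ with $|A_n'|\ge(1-\eps)|A_n|$ and
$$
\bigl|\{g(\one_{A_n})|_{F_m}:g\in A_n'\}\bigr|\le2^{\eps|F_m|}.
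$$
\end{prop}

\begin{proof}
The condition gives $H(\rho,F_m)\le1+2\eps|F_m|$ for every accumulation point $\rho$ of $\emp_{A_n}(\one_{A_n})$ and all large $m$. So it implies determinism.

Conversely, let $\A$ be deterministic and $\eps\le1$. Take an $\frac\eps2$-envelope $(E_n)$ with constant $C$, and put $\eta=\eps^2/(2C)$ and $\mu_n=\emp_{E_n}(\one_{A_n})$. By Lemma \ref{env}(c), the compact set $V$ of accumulation points of $(\mu_n)$ consists of invariant measures of entropy zero. Hence $V$ is covered by finitely many open sets of the form $\{\mu:H(\mu,K)<\frac\eta2|K|\}$. Shearer's inequality (see \cite{DFR}), applied to the sets $Kg$ with $g\in K^{-1}F_m$, gives
$$
H(\mu,F_m)\le\frac{|K^{-1}F_m|}{|K|}\,H(\mu,K)
$$
for invariant $\mu$. So for all large $m$ we have $H(\mu,F_m)<\eta|F_m|$ on $V$, and then $H(\mu_n,F_m)<\eta|F_m|$ for all large $n$.

By Markov's inequality, the blocks over $F_m$ of $\mu_n$-measure below $2^{-\eps|F_m|}$ have total measure at most $\eta/\eps$. They therefore occur at no more than $\eta|E_n|/\eps\le\frac\eps2|A_n|$ points $g\in E_n$. Remove these points from $A_n\cap E_n$ to obtain $A_n'$.
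\end{proof}

\section{Examples}

A F\o lner sequence $(A_n)$ is always deterministic, because $\emp_{A_n}(\one_{A_n})$ tends to the point mass at the constant function $1$. So, by Theorem \ref{gen}, normality along $\F$ implies normality along another F\o lner sequence exactly when the latter is dominated by $\F$. The same remark shows that the growth hypothesis in \cite[Theorem 5.3]{BDV} is sharp.

\begin{prop}\label{sharp}
Let $\F$ be nested. All normality-preserving sets have positive lower $\F$-density if and only if $|F_{n+1}|/|F_n|\to1$.
\end{prop}

\begin{proof}
The ``if'' part is \cite[Theorem 5.3]{BDV}. If the ratios do not tend to $1$, choose $c>0$ and $m_1<m_2<\cdots$ with $|F_{m_k+1}|\ge(1+c)|F_{m_k}|$ and $|F_{m_{k-1}+1}|=o(|F_{m_k}|)$. The set $A=\bigcup_k(F_{m_k+1}\setminus F_{m_k})$ has density zero along $(F_{m_k})$.

For $m_k<n\le m_{k+1}$, the trace $F_n\cap A$ is contained in $F_{m_k+1}$ and fills at least the fraction $\frac c{1+c}$ of it. So the traces are dominated. Each of them differs from $F_{m_k+1}\setminus F_{m_k}$ by $o(|F_{m_k}|)$ points, so they form a F\o lner sequence and are deterministic. By Theorem \ref{main}, $A$ preserves normality.
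\end{proof}

The next example shows that, without nestedness, determinism of the traces cannot be replaced by $\F$-determinism of $A$.

\begin{exam}\label{ex1}
Choose pairwise disjoint intervals $I_k,L_k\subset\N$ with $|I_k|=k$ and $|L_k|=k^2$. Let $N\subset\N$ be such that $\one_N$ is normal along the F\o lner sequence $I_1,L_1,I_2,L_2,\dots$. Put
$$
A=\bigcup_kI_k,\qquad F_{2k}=I_k,\qquad F_{2k-1}=L_k\cup(N\cap I_k).
$$
The set $A$ is $\F$-deterministic. Its traces $I_k$ and $N\cap I_k$ are dominated, since $F_{2k}$ covers both. But $\one_N$ is normal and equals $1$ on $F_{2k-1}\cap A$, so $A$ does not preserve simple normality.

Now replace $F_{2k-1}$ by $L_k\cup(2\N\cap I_k)$. This changes $o(|F_{2k-1}|)$ points, so it affects no densities, normal points or deterministic sets. The new traces are dominated and deterministic, and $A$ now preserves normality.
\end{exam}

Finally, the second part of \eqref{H} cannot simply be omitted.

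\begin{exam}
Let $G=\Z\times\Z/2\Z$ and $F_n=\{1,\dots,n\}\times\Z/2\Z$. Let $\nu$ be the law of the process in which the $y(k,0)$ are independent fair bits and $y(k,1)=1-y(k,0)$. It is a factor of an i.i.d.\ process, so it has CPE. A $\nu$-normal point satisfies $y(k,1)=1-y(k,0)$ for all $k\in\N$ outside a set of density zero. Hence, for a normal set $N\subset\N$, the non-deterministic set $N\times\Z/2\Z$ preserves simple $\nu$-normality.
\end{exam}

We do not know whether orderability in \eqref{H} can be weakened to the absence of torsion in $\bar G$. This question does not affect Bernoulli measures, for which Theorem \ref{main} holds in every $G$.

\begin{thebibliography}{KKLR}

\bibitem[AD]{AD} A. Abrams and T. Downarowicz, \emph{Destruction of CPE-normality along deterministic sequences}, Fund. Math. 266 (2024), 167--192; arXiv:2202.02662.

\bibitem[BDM]{BDM} V. Bergelson, T. Downarowicz and M. Misiurewicz, \emph{A fresh look at the notion of normality}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 27--88.

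\bibitem[BDV]{BDV} V. Bergelson, T. Downarowicz and J. Vandehey, \emph{Deterministic functions on amenable semigroups and a generalization of the Kamae--Weiss theorem on normality preservation}, arXiv:2004.02811. Statement numbers refer to the arXiv text.

\bibitem[D]{D} T. Downarowicz, \emph{Lifting generic points II}, arXiv:2612.05116.

\bibitem[DFR]{DFR} T. Downarowicz, B. Frej and P.-P. Romagnoli, \emph{Shearer's inequality and infimum rule for Shannon entropy and topological entropy}, Contemp. Math. 669 (2016), 63--75.

\bibitem[DHZ]{DHZ} T. Downarowicz, D. Huczek and G. Zhang, \emph{Tilings of amenable groups}, J. Reine Angew. Math. 747 (2019), 277--298.

\bibitem[DW]{DW} T. Downarowicz and B. Weiss, \emph{Lifting generic points}, Ergodic Theory Dynam. Systems 44 (2024), 2565--2580.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

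\bibitem[GTW]{GTW} E. Glasner, J.-P. Thouvenot and B. Weiss, \emph{Entropy theory without a past}, Ergodic Theory Dynam. Systems 20 (2000), 1355--1370.

\bibitem[Ka]{Ka} T. Kamae, \emph{Subsequences of normal sequences}, Israel J. Math. 16 (1973), 121--149.

\bibitem[KKLR]{KKLR} A. Kanigowski, J. Ku\l aga-Przymus, M. Lema\'nczyk and T. de la Rue, \emph{On arithmetic functions orthogonal to deterministic sequences}, arXiv:2105.11737.

\bibitem[Ki]{Ki} J. C. Kieffer, \emph{A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space}, Ann. Probab. 3 (1975), 1031--1037.

\bibitem[W]{W} B. Weiss, \emph{Normal sequences as collectives}, Proc. Symp. on Topological Dynamics and Ergodic Theory, Univ. of Kentucky, 1971.

\end{thebibliography}

\end{document}
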